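# Linear Programming and Continuous Reachability over Ordered Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study linear programs and Petri nets that are infinite, but finite up to order-preserving renaming of data values, called atoms.

For such orbit-finite linear programs, we show that feasibility is decidable and the optimum is computable, in exponential time in general and in polynomial time for fixed dimension. Ghosh, Hofman and Lasota proved these bounds for unordered atoms and left the ordered case open.

For Petri nets with ordered data, we show that continuous reachability is EXPTIME-complete if tokens carry tuples of atoms, and in PTIME if every token carries at most one atom. The ordered case was left open by Gupta, Shah, Akshay and Hofman.

Both results come from one algorithm. It extends the alternation of linear programming and saturation, which Aminof, Rubin, Spegni and Zuleger use for parameterized liveness, by a recursive sweep along the order.

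## 1. Introduction

We study the decidability and complexity of linear programming over a dense order of atoms. A typical program has one unknown for each pair $a<a'$ of atoms and one inequality for each atom. It has a finite description because the coefficients depend only on the relative order of the atoms involved. Such programs arise, for instance, as state equations of Petri nets whose tokens carry ordered identifiers.

Call the largest number of atoms indexing an unknown or an inequality the *dimension*. We prove the following.

1. Feasibility of orbit-finite linear programs over ordered atoms is decidable, and the supremum of a linear objective is computable. The running time is exponential, and polynomial for every fixed dimension.
2. Continuous reachability in Petri nets whose tokens carry tuples of ordered atoms is EXPTIME-complete.
3. If each token carries at most one atom, continuous reachability is in PTIME, however many variables the transitions have.

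The first item answers a question from [GHL25], and the third a question from [GSAH19]. To our knowledge, decidability was not known in any of the three cases.

### 1.1 Techniques

Our plan comes from the way Aminof, Rubin, Spegni and Zuleger [ARSZ25] decide which edges of a process template lie on a cycle of a parameterized system. In their continuous relaxation, witnesses can be added, so there is a largest set of usable edges. They compute it from above: solve a linear program with maximal support, discard edges that fail a forward or backward saturation test, and repeat. Their procedure extends one of Fraca and Haddad [FH15].

We apply this scheme to orbits of unknowns. It remains sound, but is no longer complete. A finite solution has a largest and a smallest atom, and obstructions at these atoms are invisible to tests on orbits. We therefore add a third test, the *sweep*, which names an extreme atom and calls the whole procedure recursively.

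The main work is to show that no further obstruction exists. We run the finite procedure on every finite set of unknowns and record the order in which it discards them. Compactness and a theorem of Pestov turn these records into one that is invariant under renaming. An invariant record is always detected by one of the three tests.

### 1.2 Related Work

In [GHL25], Ghosh, Hofman and Lasota solve orbit-finite linear programming for atoms with equality only, in EXPTIME and in PTIME for fixed dimension. They also show that the integer version is undecidable. Their method averages a solution over all permutations of its atoms, and a finite ordered set has no such symmetries. Our decomposition of vectors into cells in Section 4 follows an idea of [GHL22].

In [HL18], Hofman and Lasota show that nonnegative rational solvability over ordered atoms is in PTIME when equations are indexed by single atoms. We allow arbitrary tuples. Our splitting of transitions in Section 5 is related to their histograms.

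Linear equations without sign constraints are known to be decidable over ordered atoms [BKM21, GL24]. The methods used there concern subspaces, whereas inequalities require cones.

In [GSAH19], Gupta, Shah, Akshay and Hofman show that continuous reachability is in PTIME when tokens carry single unordered atoms. They bound the number of atoms that a run needs. Our proof does not go through such a bound.

In [KKOT15], Klin, Kopczyński, Ochremiak and Toruńczyk use Pestov's theorem to obtain invariant solutions of constraint problems. We use it to obtain invariant refutations. Two of our lemmas adapt classical arguments. Lemma 6.1 follows Moore's filling argument for simplicial groups [May67]. Lemma 6.5 is a version of the fact that invariant orders on tuples are lexicographic [FG93, BKL19]. We prove both.

## 2. Definitions and Preliminaries

**Notation.** The *atoms* are the ordered set $\mathbb A=(\mathbb Q,<)$. For finite $S\subseteq\mathbb A$, let $G_S$ be the group of order automorphisms fixing each element of $S$. The *gaps* of $S$ are the $|S|+1$ maximal open intervals that avoid $S$. An *$S$-orbit* is an orbit of $G_S$. An object is *$S$-invariant* if $G_S$ fixes it, and a map is *$S$-equivariant* if it commutes with $G_S$.

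### 2.1 Tuple Sets and Vectors

A *tuple set* is given by finitely many *tags*, each with an arity. Its elements consist of a tag and a strictly increasing tuple of atoms of that arity. Its *dimension* is the largest arity.

Two elements lie in the same $S$-orbit iff their tags agree and corresponding entries are the same point of $S$ or lie in the same gap. In dimension $k$ there are therefore at most $(2|S|+1)^k$ orbits per tag. Likewise, the orbit of a pair of elements is determined by their tags and their order type over $S$. Every orbit-finite set over $\mathbb A$ can be represented as an invariant subset of a tuple set [BKL14].

A *vector* over a tuple set $B$ is a function from $B$ to the numbers. Its *support* is the set where it is nonzero. It is *finitary* if its support is finite, and *orbit-finite* if it is $T$-invariant for some finite $T$. Invariant sets and equivariant maps are specified on one representative per orbit, with numbers in binary.

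### 2.2 Two Classical Theorems

**Theorem 2.1** (Stiemke; see [Sch86]). *Let $v_1,\dots,v_n$ be vectors in a rational vector space. Either some combination of them with all coefficients positive is zero, or some linear functional is nonnegative on all of them and positive on at least one.*

**Theorem 2.2** (Pestov [Pes98]). *Give $G_\emptyset$ the topology of pointwise convergence, with $\mathbb A$ discrete. Every continuous action of $G_\emptyset$ on a nonempty compact Hausdorff space has a fixed point.*

The same holds for $G_S$. It is a product of copies of $G_\emptyset$, one per gap, and the theorem can be applied to the factors in turn.

## 3. Systems over Ordered Atoms

### 3.1 Orbit-Finite Linear Programs

**Definition 3.1** [GHL25]. A *linear program* consists of a finite set $S$ of atoms, tuple sets $B$ and $C$, and $S$-invariant rational functions $A$ on $B\times C$, $t$ on $B$ and $o$ on $C$.

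A real orbit-finite vector $x$ over $C$ is *feasible* if the sums $\sum_c A(b,c)x(c)$, for $b\in B$, and $\sum_c o(c)x(c)$ each have finitely many nonzero terms, and $Ax\ge t$. Its *value* is $\sum_c o(c)x(c)$. In the *finitary variant*, $x$ must be finitary.

Equations and sign constraints are expressible by inequalities.

**Example 3.2.** Take unknowns $x(a,a')\ge0$ for $a<a'$. Require that they sum to $1$, and that $\sum_{z<a}x(z,a)=\sum_{z>a}x(a,z)$ for each atom $a$. Summing the equations over orbits gives a solvable system. Yet there is no solution, because the largest atom used has inflow and no outflow.

### 3.2 Petri Nets with Ordered Data

**Definition 3.3.** A *net* has finitely many places, each with an arity, and finitely many transitions. A transition has variables $z_1<\dots<z_n$ and finite multisets of inputs and outputs of the form $p(z_{i_1},\dots,z_{i_r})$, where $p$ is a place of arity $r$ and $i_1<\dots<i_r$. The *dimension* of the net is the largest arity or number of variables.

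The places are the tags of a tuple set $B$. An *instance* $c$ of a transition binds its variables to increasing atoms, and yields finitary vectors $\mathrm{pre}_c$ and $\mathrm{post}_c$ over $B$. A *marking* is a nonnegative rational finitary vector over $B$. For rational $\alpha>0$ there is a step
$$m\to m+\alpha(\mathrm{post}_c-\mathrm{pre}_c)\qquad\text{whenever } m\ge\alpha\,\mathrm{pre}_c .$$
*Continuous reachability* asks whether $m_0\to^*m_1$ for given markings $m_0,m_1$.

Arbitrary tuples, and guards built from $=$ and $<$, can be brought into this form by distinguishing order types. In dimension $k$ this costs a factor $k^{O(k)}$.

**Example 3.4.** Let $u(a)$ produce $p(a)+q(a)$, and let $e(a)$ consume $p(a)$. For $a<a'$, let $\tau(a,a')$ consume $q(a)+p(a')$ and produce $p(a')+r$, where $r$ has arity $0$.

The effects of $u(a)$, $e(a)$ and $\tau(a,a')$ add up to $r$, and every instance can be enabled. Still, the marking $r$ is not reachable from $0$. A run that fires $u(a)$ must remove $q(a)$, and for this it must fire $u(a')$ for some $a'>a$.

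### 3.3 Guarded Systems

We reduce both problems to the following one.

**Definition 3.5.** A *guarded system* consists of a finite set $S_0$ of atoms, tuple sets $B$ of *rows* and $C$ of *columns*, and $S_0$-equivariant maps that assign to each column $c$:

- a rational finitary vector $\Delta_c$ over $B$, its *effect*;
- for each direction $d\in\{\mathrm{fw},\mathrm{bw}\}$, a finite set of rows that $c$ *$d$-needs* and a finite set of rows that $c$ *$d$-gives*.

A finite set of columns is *$d$-accessible from* $Y\subseteq C$ if it can be listed so that every row $d$-needed by a member is $d$-given by an earlier member or by a column of $Y$.

**Definition 3.6.** A *task* is a triple $(S,X,Y)$, where $S\supseteq S_0$ is finite and $X,Y\subseteq C$ are disjoint and $S$-invariant. A *solution* is a rational finitary vector $x$, supported in $X\cup Y$, such that:

1. $\sum_c x_c\Delta_c=0$;
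2. $x_c\ge0$ for all $c\in X$;
3. $X\cap\operatorname{supp}x$ is accessible from $Y$ in both directions.

A column $c\in X$ is *usable* if $x_c>0$ for some solution $x$.

The columns of $Y$ are thus free: they may have either sign, and the rows they give are always available.

**Lemma 3.7** (Composition). *Solutions are closed under sums, positive rational multiples and $G_S$. Hence the usable columns form an $S$-invariant set, and any finitely many of them occur in a single solution.*

*Proof.* For a sum, concatenate the two listings and omit repetitions. The rest is immediate. ∎

### Results

Below, $N\ge2$ is the size of the input and $k$ is its dimension, with $1\le k\le N$.

**Theorem 3.8.** *In time $N^{\mathrm{poly}(k)}$ one can decide whether a linear program over ordered atoms is feasible, compute the supremum of its values, and decide whether the supremum is attained. The supremum is rational or $\pm\infty$. The same holds for the finitary variant.*

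**Theorem 3.9.** *Continuous reachability for nets with ordered data is EXPTIME-complete. It is in PTIME for every fixed dimension, and also for nets whose places have arity at most one.*

Sections 4 and 5 derive these theorems from the next one, which is proved in Section 6.

**Theorem 3.10.** *The usable columns of a task can be computed in time $N^{O(k^2)}$.*

## 4. Solving Orbit-Finite Linear Programs

The vectors in a linear program need not be finitary. We first encode them by their jumps.

**Lemma 4.1.** *For every tuple set $B$ of dimension $k$ there are a tuple set $B'$ of dimension $k$, with at most $3^k$ times as many tags, and an injective linear $\emptyset$-equivariant map $\partial$ from orbit-finite vectors over $B$ to finitary vectors over $B'$.*

*Proof.* Treat each tag separately. Let $f$ be a $T$-invariant function on the increasing $n$-tuples above $l\in T\cup\{-\infty\}$, where initially $l=-\infty$.

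For fixed $\bar y$, the function $z\mapsto f(z,\bar y)$ is constant on the part of each gap of $T$ that lies in its domain. So $f$ is determined by the following functions, where $a$ ranges over the atoms above $l$:
$$f_0(\bar y)=\lim_{z\downarrow l}f(z,\bar y),\qquad f_{a,-}(\bar y)=f(a,\bar y)-\lim_{z\uparrow a}f(z,\bar y),\qquad f_{a,+}(\bar y)=\lim_{z\downarrow a}f(z,\bar y)-f(a,\bar y).$$
The first is defined on tuples above $l$, and the others on tuples above $a$. The functions $f_{a,\pm}$ vanish for $a\notin T$, and all the remaining functions are $T$-invariant.

Repeating this decomposition $n$ times produces numbers. Each is indexed by a word in $\{0,-,+\}^n$, which becomes part of the tag, and by the increasing tuple of the atoms $a$ chosen along the way. These numbers form $\partial f$. They determine $f$, depend linearly on $f$, and vanish unless the tuple lies in $T$. Their definition uses only the order, so $\partial$ is equivariant. ∎

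Each entry of $\partial f$ is a signed sum of at most $2^k$ values of $f$.

A *cell* of a tuple set is a $T$-orbit for some finite $T$. It is determined by the points and gap endpoints that constrain its entries, so we may take $|T|\le2k$. We name a cell by the tuple $T$, a tag, and the positions of its entries relative to $T$. These names form a tuple set of dimension $2k$.

Regard the objective as one more row of $A$, of arity $0$, whose right-hand side is a rational threshold $\theta$. For plain feasibility, allow this row to have a slack of either sign. Call a cell $O\subseteq C$ *admissible* if all sums in $A\mathbf 1_O$ have finitely many nonzero terms. In the finitary variant, admit only singleton cells.

Define a guarded system with rows $B'$ in which no column needs or gives anything:

- $Y$ consists of the admissible cells $O\subseteq C$, with effects $\partial(A\mathbf 1_O)$.
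- $X$ consists of the cells $R\subseteq B$, with effects $-\partial\mathbf 1_R$, and a column $c_*$ of arity $0$, with effect $-\partial t$.

**Lemma 4.2.** *The program has a feasible vector of value at least $\theta$ iff $c_*$ is usable in $(S,X,Y)$.*

*Proof.* Let $x$ be such a vector, and choose $T\supseteq S$ such that $x$ is $T$-invariant. Then $x$ is a combination of indicators of the $T$-orbits on which it is nonzero, and these cells are admissible. The vector $Ax-t$ is a nonnegative combination of indicators of $T$-orbits.

The coefficients of these two combinations satisfy a finite rational system of equations and sign constraints, so they can be replaced by rational ones. Applying $\partial$ gives a solution in which $c_*$ has coefficient $1$.

Conversely, scale a solution so that $c_*$ has coefficient $1$, and let $x$ be the corresponding combination of admissible cells. All sums in $Ax$ are finite. Since $\partial$ is injective, $Ax-t$ is a nonnegative combination of indicators. ∎

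*Proof of Theorem 3.8.* Let $O$ be a cell named by $T$, and let $b$ be a row. The function $A(b,\cdot)$ is constant on the orbits over $S$, $T$ and the atoms of $b$. Such an orbit is infinite unless its element uses only these atoms. Admissibility and $A\mathbf 1_O$ can therefore be computed on representatives. The guarded system is built in time $N^{\mathrm{poly}(k)}$, and Theorem 3.10 decides feasibility for each threshold.

It remains to find the supremum. The threshold occurs in just one entry of the guarded system. Algorithm 1 of Section 6.4 inspects effects only to determine which variables of a finite homogeneous linear system, with sign constraints, can be positive. In each such system, $\theta$ occurs in at most one entry.

Every kernel vector of a matrix is a sum of kernel vectors of minimal support whose signs agree with its own. By Cramer's rule, the sign patterns of these vectors are determined by the signs of the minors. Each minor is an affine function of $\theta$. After clearing the denominators of the input, its two coefficients are integers of absolute value at most $2^L$, for a computable $L=N^{\mathrm{poly}(k)}$.

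Let $\mathcal F$ be the finite set of fractions whose numerator and denominator are bounded by $2^L$. On an interval that avoids $\mathcal F$, no minor changes sign, so the answer of the algorithm is constant. The feasible thresholds are downward closed, so their supremum lies in $\mathcal F\cup\{\pm\infty\}$.

Queries at $\pm(2^L+1)$ detect the infinite cases. Otherwise, binary search with $O(L)$ queries, followed by continued fraction expansion, finds the supremum. One more query decides whether it is attained. ∎

## 5. Solving Continuous Reachability

Given a net and markings $m_0,m_1$, let $S_0$ be the set of atoms in the markings. The columns are the instances and one further column $c_*$.

- An instance $c$ has effect $\mathrm{post}_c-\mathrm{pre}_c$. Forwards, it needs its inputs and gives its outputs. Backwards, it needs its outputs and gives its inputs.
- The column $c_*$ has effect $m_0-m_1$ and needs nothing. It gives $\operatorname{supp}m_0$ forwards and $\operatorname{supp}m_1$ backwards.

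The next lemma is the characterization of [FH15] and [ARSZ25, Section 7.3], in our notation.

**Lemma 5.1.** *We have $m_0\to^*m_1$ iff $c_*$ is usable in $(S_0,C,\emptyset)$.*

*Proof.* Given a run, let $x_c$ be the total amount by which $c$ is fired, and let $x_{c_*}=1$. List $c_*$ first. For forward accessibility, continue in order of first occurrence. For backward accessibility, continue in reverse order of last occurrence.

Conversely, take a solution with $x_{c_*}=1$. Fire the instances of the forward listing by amounts so small that no marked row is emptied. This reaches a marking $m_0'$ that is positive on every input and output of these instances. Symmetrically, there is such a marking $m_1'$ with $m_1'\to^*m_1$. Choose the amounts small enough that subtracting them from $x$ leaves a nonnegative vector $x'$ on the instances.

The effect of $x'$ is $m_1'-m_0'$. Along the segment from $m_0'$ to $m_1'$, all the relevant rows are bounded away from zero. For large $h$ we can therefore fire $x'/h$ in each of $h$ consecutive rounds, which leads from $m_0'$ to $m_1'$. ∎

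The guarded system has size $N^{O(k)}$, so Theorem 3.10 gives the EXPTIME bound and the PTIME bound for fixed dimension. The next two propositions complete the proof of Theorem 3.9.

**Proposition 5.2.** *Continuous reachability for nets with places of arity at most one reduces in polynomial time to the case of dimension two.*

*Proof.* Keep transitions without variables. Consider a transition with $n\ge1$ variables. Let $I_j(a)$ and $O_j(a)$ be its inputs and outputs on the $j$th variable when that variable is bound to $a$. Tokens without data are counted with $j=1$.

Introduce unary places $F_j,H_j$ for $1\le j\le n$, identifying $F_n$ with $H_n$, and binary places $L_j$ for $2\le j\le n$. Replace the transition by the following ones, where $2\le j\le n$ and $a<a'$:
$$\begin{aligned}
f_1(a)&:\ I_1(a)\to F_1(a), & f_j(a,a')&:\ F_{j-1}(a)+I_j(a')\to F_j(a')+L_j(a,a'),\\
h_1(a)&:\ H_1(a)\to O_1(a), & h_j(a,a')&:\ H_j(a')+L_j(a,a')\to H_{j-1}(a)+O_j(a').
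\end{aligned}$$
The new places are empty in $m_0$ and $m_1$. An original step is simulated by $f_1\cdots f_nh_n\cdots h_1$.

For the converse, take a solution $x$ for the new net with $x_{c_*}=1$. Let $w_j(a)$ be the total weight of the instances of $f_j$ that produce $F_j(a)$. Form a layered graph whose nodes are the pairs $(j,a)$ with $w_j(a)>0$, and whose edges are the instances $f_j(a,a')$ of positive weight.

The equations for the new places show that corresponding instances of $f_j$ and $h_j$ have equal weight. They also show that the weight leaving $(j,a)$ is $w_j(a)$ for $j<n$. Give each complete path $a_1<\dots<a_n$ the weight
$$x'(a_1,\dots,a_n)=w_1(a_1)\prod_{j=2}^n\frac{x(f_j(a_{j-1},a_j))}{w_{j-1}(a_{j-1})}.$$
Every complete path has positive weight, and the paths through $(j,a)$ have total weight $w_j(a)$. Hence $x'$, read as a combination of original instances, has the same effect as the gadget. Do this for all replaced transitions, and keep the other weights.

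To check forward accessibility, let $Q$ be the least set of original rows that contains $\operatorname{supp}m_0$ and contains the outputs of every instance in $\operatorname{supp}x'$ whose inputs it contains. Call $(j,a)$ *ready* if the rows of $I_j(a)$ lie in $Q$. By induction along the forward listing of $x$:

- every original row given so far lies in $Q$;
- if $F_j(a)$ has been given, a path of ready nodes leads from the first layer to $(j,a)$;
- if $L_j(a,a')$ has been given, such a path ends with the edge $f_j(a,a')$;
- if $H_j(a)$ has been given, $(j,a)$ lies on a complete path of ready nodes.

For the step at $h_j(a,a')$, join the prefix provided by $L_j(a,a')$ to the suffix provided by $H_j(a')$. The result is a complete ready path, so its outputs lie in $Q$. The other steps are immediate.

At the end every node is ready, so $\operatorname{supp}x'$ is forward accessible. Reversing all transitions exchanges $f$ with $h$, $F$ with $H$, and $I$ with $O$. The same argument therefore gives backward accessibility, and Lemma 5.1 applies. ∎

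**Proposition 5.3.** *Continuous reachability is EXPTIME-hard.*

*Proof.* We reduce from acceptance by an alternating machine with $n$ binary tape cells, where $n$ is given in unary [CKS81]. Encode the configuration with state $q$, head position $i$ and tape $\sigma_1\cdots\sigma_n$ by the token $P_{q,i}(2+\sigma_1,\dots,2n+\sigma_n)$. Initially, there is one token $E_i(2i,2i+1)$ for each $i$.

For accepting $q$, a transition without inputs produces $P_{q,i}(z_1,\dots,z_n)$. For every other $q$, position $i$ and scanned symbol $\sigma$, use the variables
$$z_1<\dots<z_{i-1}<y_0<y_1<z_{i+1}<\dots<z_n .$$
A transition consumes and returns $E_i(y_0,y_1)$ and the tokens of the successor configurations, and produces $P_{q,i}(z_1,\dots,y_\sigma,\dots,z_n)$. An existential state has one such transition per successor. A universal state has one that tests all successors. Finally, every place has a transition that erases its tokens.

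If the token produced encodes a configuration, the tested tokens encode its successors. By induction, the token of a configuration can be marked iff that configuration leads to acceptance, and then a full unit can be produced. So the marking consisting of the token of the initial configuration is reachable iff the machine accepts. ∎

## 6. Deciding Which Columns Are Usable

We now prove Theorem 3.10, in four steps.

**1.** Section 6.1 shows that, if signs are ignored, summing equations over orbits loses no information.

**2.** Section 6.2 shows that the unusable columns carry an invariant ranking that explains why they are unusable.

**3.** Section 6.3 shows that such a ranking either has a top class or is governed by one atom of each column.

**4.** Section 6.4 gives an algorithm with a test for each case.

Throughout, $(S,X,Y)$ is a task.

### 6.1 Orbit Sums

For $S$-orbits $O\subseteq X\cup Y$ and $R\subseteq B$, the number $\Delta_O(R)=\sum_{b\in R}\Delta_c(b)$ is the same for all $c\in O$. The *orbit program* has a variable $\xi_O$ for each such $O$, and the constraints
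$$\sum_O\xi_O\,\Delta_O(R)=0\ \text{ for all }R,\qquad\quad \xi_O\ge0\ \text{ for }O\subseteq X .$$
The orbit sums $\xi_O=\sum_{c\in O}x_c$ of a solution $x$ satisfy it.

For a partial converse we need a substitute for averaging over permutations. Let $\pi_i$ delete the $i$th entry of a tuple, and extend it linearly to formal combinations of tuples.

**Lemma 6.1.** *Let $J$ be a gap. There are finite rational combinations $\mu_n$ of increasing $n$-tuples from $J$, with $\mu_0$ the empty tuple, such that $\pi_i\mu_n=\mu_{n-1}$ for all $1\le i\le n$.*

For example, if $a<a'<a''$, one can take $\mu_1=(a')$ and $\mu_2=(a,a')+(a',a'')-(a,a'')$.

*Proof.* Suppose $\mu_0,\dots,\mu_{n-1}$ are given. We construct $\nu_0=0,\nu_1,\dots,\nu_n$ with $\pi_i\nu_j=\mu_{n-1}$ for all $i\le j$, and then set $\mu_n=\nu_n$.

Given $\nu_{j-1}$, let $u=\mu_{n-1}-\pi_j\nu_{j-1}$. For $i<j$ we have $\pi_i\pi_j=\pi_{j-1}\pi_i$, and hence
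$$\pi_iu=\mu_{n-2}-\pi_{j-1}\mu_{n-1}=0 .$$

Define an insertion $s$ on the tuples occurring in $u$. If $j<n$, insert $a-\eta$ in front of the $j$th entry $a$. Here $\eta>0$ is one number, small enough that all these tuples remain increasing and in $J$. If $j=n$, append one fixed atom of $J$ that exceeds all atoms of $u$.

Then $\pi_jsu=u$. For $i<j$, the inserted atom does not depend on the $i$th entry, so $\pi_isu$ is a linear image of $\pi_iu=0$. Thus $\nu_j=\nu_{j-1}+su$ is as required. ∎

**Lemma 6.2.** *If $\xi$ satisfies the equations of the orbit program, there is a finitary $x$ on $X\cup Y$, of arbitrary signs, with orbit sums $\xi$ and $\sum_cx_c\Delta_c=0$.*

*Proof.* Put weight $\xi_O$ on one representative of each orbit $O$, obtaining a vector $y$. Its effect $w=\sum_cy_c\Delta_c$ sums to zero on every orbit of rows.

For each gap $J$, let $n_J$ be the number of atoms in $J$ that occur in $\operatorname{supp}w$, and take $\mu^J_{n_J}$ from Lemma 6.1. A choice of one tuple from each $\mu^J_{n_J}$ specifies order-preserving images of these atoms. Extend it to some $g\in G_S$, and let $\alpha_g$ be the product of the coefficients of the chosen tuples. Deleting all entries in Lemma 6.1 shows that $\sum_g\alpha_g=1$.

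Let $b\in\operatorname{supp}w$ have $r_J$ atoms in the gap $J$. By Lemma 6.1, the formal combination $\sum_g\alpha_g\,gb$ is obtained from $b$ by substituting $\mu^J_{r_J}$ for its atoms in $J$, for every $J$. It therefore depends only on the orbit of $b$. Consequently $\sum_g\alpha_g\,gw=0$, and $x=\sum_g\alpha_g\,gy$ has the required properties. ∎

### 6.2 Rankings

Let $X^+$ be the set of usable columns. Put $X^-=X\setminus X^+$ and $Y'=Y\cup X^+$, and let $W$ be the span of the effects of $Y'$. All of these are $S$-invariant.

Every solution $x$ of $(S,X^-,Y')$ vanishes on $X^-$. To see this, use Lemma 3.7 to choose a solution $z$ of $(S,X,Y)$ that is positive on the finitely many columns of $X^+$ that occur in $x$ or are used as givers in its listings. For large $h$, the vector $x+hz$ solves $(S,X,Y)$, with the columns of $z$ listed first. It agrees with $x$ on $X^-$, so it must vanish there.

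**Definition 6.3.** A *ranking* of $Z\subseteq X^-$ consists of labels $\ell:Z\to\{\mathrm{lin},\mathrm{fw},\mathrm{bw}\}$ and ratios $\rho:Z\times Z\to[0,\infty]$ satisfying the following.

- **(R1)** $\rho(c,c)=1$ and $\rho(c',c)=1/\rho(c,c')$. Moreover, $\rho(c,c'')=\rho(c,c')\rho(c',c'')$ whenever both factors are finite.
- **(R2)** If $0<\rho(c,c')<\infty$, then $\ell(c)=\ell(c')$.
- **(R3)** Let $\ell(c)=\mathrm{lin}$, and let $x$ be a rational finitary vector on $Z$ with $\sum_{c'}x_{c'}\Delta_{c'}\in W$. If $\rho(c',c)<\infty$ for all $c'\in\operatorname{supp}x$, then $\sum_{c'\in\operatorname{supp}x}x_{c'}\rho(c',c)=0$.
- **(R4)** If $\ell(c)=d\in\{\mathrm{fw},\mathrm{bw}\}$, then $c$ $d$-needs a row that is $d$-given by no column of $Y'$ and by no $c'\in Z$ with $\rho(c',c)<1$.

Write $c\preceq c'$ if $\rho(c,c')<\infty$. By (R1), this is a total preorder, and $c\prec c'$ iff $\rho(c,c')=0$. By (R2), each equivalence class has a single label.

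**Lemma 6.4.** *The set $X^-$ has an $S$-invariant ranking.*

*Proof.* We first rank finite sets. Every nonempty finite $Z\subseteq X^-$ has a nonempty subset $K$ of one of two kinds.

- Suppose $Z$ is not $d$-accessible from $Y'$ for some $d$. Let $K$ be the complement in $Z$ of the largest $d$-accessible subset. Each member of $K$ $d$-needs a row that no column of $Y'\cup(Z\setminus K)$ $d$-gives. Label $K$ by $d$.
- Otherwise, no combination of the effects of $Z$ with all coefficients positive lies in $W$, since it would yield a solution of $(S,X^-,Y')$ that is nonzero on $X^-$. Apply Theorem 2.1 modulo $W$. We obtain a functional $\varphi$ that vanishes on $W$, is positive on the effects of a nonempty set $K\subseteq Z$, and vanishes on those of $Z\setminus K$. Label $K$ by $\mathrm{lin}$.

Remove $K$ and repeat until nothing remains. Set $\rho(c,c')=\infty$ if $c$ is removed before $c'$, and $\rho(c,c')=0$ if it is removed after $c'$. For columns removed together, set $\rho(c,c')=\varphi(\Delta_c)/\varphi(\Delta_{c'})$ if their label is $\mathrm{lin}$, and $\rho(c,c')=1$ otherwise. This is a ranking. In particular, (R3) follows by applying $\varphi$.

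Now consider the compact Hausdorff space
$$\{\mathrm{lin},\mathrm{fw},\mathrm{bw}\}^{X^-}\times[0,\infty]^{X^-\times X^-}.$$
For finite $Z$, let $\Omega_Z$ be the set of points that restrict to a ranking of $Z$. It is nonempty by the above, and it shrinks as $Z$ grows.

Each $\Omega_Z$ is closed. In (R1)–(R3), the hypotheses on $\ell$ and $\rho$ are open conditions, and under them the conclusions pass to limits. Condition (R4) is a finite disjunction of closed conditions.

Hence $\Omega=\bigcap_Z\Omega_Z$ is nonempty and compact. Its points are the rankings of $X^-$. For (R4), note that a column needs only finitely many rows, so one of them works for all finite $Z$.

The group $G_S$ acts on $\Omega$ by renaming columns. The action is continuous because every column has an open stabilizer. Theorem 2.2 provides a fixed point. ∎

### 6.3 The Shape of Invariant Preorders

Identify an $S$-orbit of columns with the set of tuples of its atoms outside $S$. This is an open convex subset of some $\mathbb Q^n$.

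**Lemma 6.5.** *Let $\preceq$ be an $S$-invariant total preorder, with more than one class, on an $S$-orbit $O$. There are a position $i$ and a sign $\varepsilon$ such that $\varepsilon a_i<\varepsilon a_i'$ implies $\bar a\prec\bar a'$, for all $\bar a,\bar a'\in O$.*

*Proof.* Call a pair $(\bar a,\bar a')$ *short* if $\|\bar a'-\bar a\|_\infty$ is less than half of every distance between distinct elements of $S\cup\{a_1,\dots,a_n\}$. The orbit of a short pair, and hence its comparison under $\preceq$, depends only on the signs of the entries of $\bar a'-\bar a$.

The segment between any two points of $O$ can be divided into equal short steps, all with the same signs. By transitivity, the comparison of *any* two points depends only on the signs of their difference.

We thus obtain a total preorder on $\mathbb Q^n$, in which $u$ is at least $0$ iff $\bar a\preceq\bar a+\eta u$ for small $\eta>0$. It is compatible with addition, and the comparison of $u$ with $0$ depends only on the signs of the entries of $u$.

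Choose a greatest vector $\varepsilon\mathbf e_i$ among the signed unit vectors. It is strictly positive, since otherwise $O$ would be a single class. If $\varepsilon u_i>0$, then $u$ has the same signs as
$$\varepsilon\mathbf e_i+\sum_{j\ne i}\bigl(\varepsilon\mathbf e_i+\operatorname{sign}(u_j)\,\mathbf e_j\bigr).$$
The first term is strictly positive and the others are at least $0$. So $u$ is strictly positive. ∎

An *oriented gap* is a gap with either the usual order or its reverse. For an oriented gap $J$, a *cursor* is an $S$-equivariant map $\delta$ that assigns to each $c\in X$ either an atom of $c$ in $J$ or the symbol $\bot$. Cursor values are compared in the orientation of $J$, with $\bot$ least.

**Lemma 6.6.** *Let $X^-$ be nonempty, and let $\preceq$ be an $S$-invariant total preorder on $X^-$ without a top class. There are an oriented gap $J$ and a cursor $\delta^*$, equal to $\bot$ on $X^+$ but not everywhere, such that*
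$$\delta^*(c)<\delta^*(c')\ \Longrightarrow\ c\prec c'\qquad\text{for all } c,c'\in X^- .$$

*Proof.* There are finitely many orbits, so some orbit $O$ is cofinal. It does not lie in a single class, since that class would be the top one. Take $i$ and $\varepsilon$ from Lemma 6.5. Let $J$ be the gap containing position $i$, oriented by $\varepsilon$. For $a\in J$, put
$$D_a=\{c\in X^-: c\preceq c'\text{ for some }c'\in O\text{ with }c'_i\le a\}.$$
These sets are downward closed, increase with $a$, cover $X^-$, and satisfy $gD_a=D_{ga}$.

For $c\in X^-$, the set $\{a\in J:c\in D_a\}$ is a nonempty final segment of $J$. It is invariant under all automorphisms fixing $S$ and the atoms of $c$. So either it equals $J$, and we put $\delta^*(c)=\bot$, or its infimum is an atom of $c$ in $J$, which we take as $\delta^*(c)$. For $c\in O$, Lemma 6.5 gives $\delta^*(c)=c_i$. On $X^+$ we put $\delta^*=\bot$.

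If $\delta^*(c)<\delta^*(c')$, choose $a\in J$ strictly between these values. Then $c\in D_a$ and $c'\notin D_a$, so $c\prec c'$. ∎

### 6.4 An Algorithm for Finding the Usable Columns

Let $\mathrm{Acc}_d(X,Y)$ be the least set $Z\subseteq X$ that contains every $c\in X$ whose $d$-needed rows are all $d$-given by columns of $Y\cup Z$. Each stage of this fixed point is $S$-invariant, so it can be computed on orbits.

Steps 1 and 2 below are the scheme of [ARSZ25], applied to orbits. Step 3 is the addition.

> **Algorithm 1:** $\mathrm{Usable}(S,X,Y)$.
>
> If $X=\emptyset$, return $\emptyset$. Otherwise repeat the following steps until a full round leaves $X$ unchanged, and return $X$.
>
> 1. **Balance.** Delete from $X$ the orbits that are zero in every solution of the orbit program.
> 2. **Saturate.** For each direction $d$, replace $X$ by $\mathrm{Acc}_d(X,Y)$.
> 3. **Sweep.** For each oriented gap $J$ of $S$:
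>    - (a) Fix $a\in J$. For $c\in X$, let $\delta(c)$ be the largest atom of $c$ in $J$, or $\bot$ if there is none.
>    - (b) Put $X_a=\{c\in X:\delta(c)=a\}$ and $Y_a=Y\cup\{c\in X:\delta(c)<a\}$. Compute $U=\mathrm{Usable}(S\cup\{a\},X_a,Y_a)$.
>    - (c) If $U\ne\emptyset$, take every column whose $S$-orbit meets $U$, lower its cursor to its next smaller atom in $J$ (or to $\bot$), and return to (b).
>    - (d) Delete from $X$ all columns with $\delta(c)\neq\bot$.

In Example 3.2, the recursive call sees that the named atom has inflow only. In Example 3.4, it discards $u(a)$ in step 1, and then $\tau(\cdot,a)$ in step 2.

*Proof of Theorem 3.10.* We use induction on the largest number of atoms outside $S$ in a column of $X$. Every column of $X_a$ contains $a$, so a recursive call either has $X_a=\emptyset$ or decreases this number. We may therefore assume that recursive calls are correct.

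**No usable column is deleted.** For step 1, the orbit sums of a solution satisfy the orbit program. For step 2, the listings of a solution lie in $\mathrm{Acc}_d(X,Y)$.

For step 3, consider the final cursor, for which $U=\emptyset$. Suppose a solution $x$ uses a column of $X$ whose cursor is not $\bot$. After applying an element of $G_S$, we may assume that the largest cursor value on $X\cap\operatorname{supp}x$ is $a$. Then $x$ solves $(S\cup\{a\},X_a,Y_a)$: its listings remain valid when the columns of $Y_a$ are omitted. Since $x$ is nonzero on $X_a$, this contradicts $U=\emptyset$.

Deletions therefore leave the set of solutions unchanged.

**Every unusable column is eventually deleted.** Suppose that a round leaves $X$ unchanged although $X^-\ne\emptyset$. Take an $S$-invariant ranking from Lemma 6.4. We show in each of three cases that the round deletes something.

*Case 1: there is a top class $K$, with label $d\in\{\mathrm{fw},\mathrm{bw}\}$.* By (R4), every member of $K$ $d$-needs a row that only members of $K$ can $d$-give, among the columns of $X\cup Y$. Hence $\mathrm{Acc}_d(X,Y)\subseteq X\setminus K$, and step 2 deletes $K$.

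*Case 2: there is a top class $K$, with label $\mathrm{lin}$.* The class $K$ is $S$-invariant. Fix $c_0\in K$. Put $\varphi(c)=\rho(c,c_0)$ on $X^-$ and $\varphi=0$ on $Y'$. Then $\varphi$ is positive on $K$ and zero elsewhere.

By (R1) and invariance,
$$\varphi(gc)=\chi(g)\,\varphi(c),\qquad\text{where }\chi(g)=\rho(gc_0,c_0).$$
Thus $\chi$ is a homomorphism from $G_S$ to the positive reals. Its image is finite, because pairs of columns have finitely many orbits. So $\chi=1$, and $\varphi$ is constant on orbits.

Let $\xi$ satisfy the orbit program, and take $x$ from Lemma 6.2. Applying (R3) to the restriction of $x$ to $X^-$ gives
$$0=\sum_cx_c\,\varphi(c)=\sum_{O\subseteq K}\xi_O\,\varphi(O).$$
All terms on the right are nonnegative, so $\xi$ vanishes on $K$. Step 1 therefore deletes $K$.

*Case 3: there is no top class.* Take $J$ and $\delta^*$ from Lemma 6.6. We claim that $\delta\ge\delta^*$ throughout the sweep of $J$. Step (d) then deletes every column with $\delta^*\ne\bot$.

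The claim holds after (a). By equivariance, it survives (c) provided that no $c\in U$ has $\delta^*(c)=a$. Suppose there is such a $c$, and let $x$ be a solution of $(S\cup\{a\},X_a,Y_a)$ with $x_c>0$.

Let $Z=X^-\cap\operatorname{supp}x$, which contains $c$, and let $K$ be the highest class meeting $Z$. Every $c'\in K\cap Z$ satisfies $c\preceq c'$, so
$$a=\delta^*(c)\le\delta^*(c')\le\delta(c')\le a .$$
Hence $K\cap Z\subseteq X_a$, and $x$ is positive on $K\cap Z$.

Suppose the label of $K$ is $\mathrm{lin}$, and fix $c_0\in K$. The restriction of $x$ to $Z$ has its effect in $W$, so (R3) gives $\sum_{c'\in Z}x_{c'}\rho(c',c_0)=0$. But the terms from $K$ are positive and the others vanish, a contradiction.

Suppose the label is a direction $d$. Let $c_0$ be the first member of $K\cap Z$ in the $d$-listing of $x$, and consider the row provided for $c_0$ by (R4). It is given by some $c'$ that is either listed earlier or belongs to $Y_a$. By (R4), $c'\in X^-$ and $c_0\preceq c'$.

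- If $c'$ is listed earlier, then $c'\in K\cap Z$, contrary to the choice of $c_0$.
- If $c'\in Y_a$, then $\delta^*(c')\le\delta(c')<a=\delta^*(c_0)$. So $c'\prec c_0$, again a contradiction.

This proves the claim, and with it the correctness of the algorithm.

**Running time.** Calls with nonempty $X$ are nested at most $k$ deep, so they add at most $k$ atoms to $S$. Each call therefore has $M=N^{O(k)}$ orbits of rows and columns.

A call performs at most $M+1$ rounds. A round has $O(N)$ sweeps, and each sweep makes at most $kM+1$ recursive calls. Step 1 solves one rational linear program per orbit, and step 2 is a saturation on orbits. Both take time $N^{O(k)}$. The total time is $N^{O(k^2)}$. ∎

## 7. Conclusion

We have shown that orbit-finite linear programming over ordered atoms has the same upper bounds as were known over unordered atoms. We have also determined the complexity of continuous reachability for Petri nets with ordered data.

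We do not prove a matching lower bound for linear programs of unbounded dimension. Our completeness proof also gives no explicit bound on the number of atoms in a smallest solution.

Lemma 6.4 uses the order only through Theorem 2.2, whose analogue holds for other Ramsey structures, such as the ordered random graph. Extending the algorithm to such atoms would require counterparts of Lemmas 6.2 and 6.6.
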